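\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\def\md#1{{\,({\rm mod}\ #1)}}
\def\Z{\mathbb{Z}}
\def\F{\mathbb{F}}
\newcommand{\band}[3]{\langle #1,#2;#3\rangle}

\title{Strong starters in abelian groups of odd order:\\ a proof of Horton's conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A strong starter in an abelian group of odd order is a partition of the non-zero elements into pairs such that every non-zero element is the difference of a pair, and the sums of the pairs are distinct and non-zero.

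Horton conjectured that the only non-trivial abelian groups of odd order without a strong starter are $\Z_3$, $\Z_5$, $\Z_9$ and $\Z_3\times\Z_3$. He proved this for orders not divisible by $3$, and reduced the rest of the conjecture to five infinite families of groups.
We give explicit strong starters in (a) $\Z_n$ for all $n\equiv 3\md{6}$ with $n\geq 15$; and (b) $\Z_3\times\Z_{3p}$ for all primes $p\geq 11$. These include all five families, so the conjecture is true.
It follows that every non-trivial abelian group $G$ of odd order, other than the four exceptions, preserves three pairwise orthogonal $1$-factorizations of the complete graph on $G\cup\{\infty\}$.
\end{abstract}

\textbf{Keywords and MSC Code:} strong starters; Room squares; orthogonal $1$-factorizations; Heffter arrays. 05B15, 05C70

\section{Introduction}

In 1968 Stanton and Mullin \cite{SM} showed how to generate a Room square from a single well-chosen partition of a cyclic group into pairs. Such partitions became a main tool in the theory of Room squares and orthogonal $1$-factorizations; see the survey \cite{DS92}. Let $G$ be an additive abelian group of odd order. A {\em starter} in $G$ is a set $S$ of unordered pairs such that:
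\begin{itemize}
\item the pairs of $S$ partition $G\setminus\{0\}$; and
\item the differences $\pm(x-y)$, for $\{x,y\}\in S$, give each element of $G\setminus\{0\}$ exactly once.
\end{itemize}
The starter is {\em strong} if the sums $x+y$, for $\{x,y\}\in S$, are distinct and non-zero.

\begin{example}
The pairs $\{2,3\}$, $\{4,6\}$ and $\{1,5\}$ have differences $\pm1,\pm2,\pm3$ and sums $5,3,6$ in $\Z_7$. They therefore form a strong starter.
\end{example}

It is well known that there is no strong starter in $\Z_3$, $\Z_5$, $\Z_9$ or $\Z_3\times\Z_3$; see \cite{DS92,Ho}. Horton's conjecture, from 1990, is that this list is complete.

\begin{conjecture}\label{conj}{\rm \cite{Ho}}
An abelian group of odd order at least $3$ has a strong starter if and only if it is not isomorphic to $\Z_3$, $\Z_5$, $\Z_9$ or $\Z_3\times\Z_3$.
\end{conjecture}

Strong starters in finite fields were constructed by Mullin and Nemeth \cite{MN} and by Chong and Chan \cite{CC}. Dinitz and Stinson \cite{DS81} devised a hill-climbing algorithm, and computer searches have verified the conjecture for cyclic groups of order less than $1000$; see \cite{DS92}. The main general result is due to Horton himself.

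\begin{theorem}\label{Horton}{\rm \cite{Ho}}
{\rm (a)} Every abelian group whose order is greater than $5$ and coprime to $6$ has a strong starter.

{\rm (b)} Conjecture $\ref{conj}$ is true provided that there are strong starters in the following groups: $\Z_{3p}$, $\Z_{9p}$ and $\Z_3\times\Z_{3p}$ for each prime $p>111$; $\Z_{3^k}$ for each $k>6$; and $\Z_{5\cdot 3^k}$ for each $k>4$.
\end{theorem}

The prime $3$ is the obstacle. The usual product constructions need a permutation $\theta$ of a subgroup for which $\theta(h)-h$ and $\theta(h)+h$ are also permutations, and a non-trivial cyclic $3$-group has none. More recently Ogandzhanyants, Sadov and Kondratieva \cite{OSK} have shown how to pass from a strong starter in $\Z_m$ to one in $\Z_{3m}$ by solving a system of constraints modulo $3$. They solve individual instances of this system by computer. To our knowledge, none of the five families in Theorem \ref{Horton}(b) has previously been settled.

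Our main results cover all five.

\begin{theorem}\label{main1}
If $n\equiv 3\md{6}$ and $n\geq 15$, then $\Z_n$ has a strong starter.
\end{theorem}

Sections 2 and 3 contain the proof of Theorem \ref{main1} for $n\geq 33$. The orders $15$, $21$ and $27$ have long been known, and examples are listed in the Appendix.

\begin{theorem}\label{main2}
If $p\geq 11$ is prime, then $\Z_3\times\Z_{3p}$ has a strong starter.
\end{theorem}

Theorem \ref{main2} is proved in Section 4. Combining Theorems \ref{Horton}(b), \ref{main1} and \ref{main2} gives the following.

\begin{theorem}\label{main3}
Conjecture $\ref{conj}$ is true.
\end{theorem}

Two $1$-factorizations of a graph are {\em orthogonal} if each $1$-factor of the first shares at most one edge with each $1$-factor of the second. An orthogonal pair of $1$-factorizations of a complete graph is equivalent to a Room square. The next statement follows from Theorem \ref{main3} by a standard argument \cite{DS92}, which we recall in Section 4.

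\begin{corollary}\label{cor}
Let $G$ be an abelian group of odd order at least $7$, other than $\Z_9$ and $\Z_3\times\Z_3$. Then the complete graph on $G\cup\{\infty\}$ has three pairwise orthogonal $1$-factorizations, on each of which $G$ acts regularly by translation.
\end{corollary}

Our method is adapted from the construction of globally simple Heffter arrays by Burrage, Cavenagh, Donovan and Yaz{\i}c{\i} \cite{BCDY}. They too must use each element of a prescribed set once while keeping many sums distinct. They fill diagonals with arithmetic progressions, arranged so that two progressions of step $2$ interlace to cover an interval. Each family of partial sums is then monotone, and distinctness is mostly read off from a chain of inequalities. Finally, a smaller array is merged with this regular part to reach another congruence class.

We follow the same three steps, with one change. In \cite{BCDY}, as in Skolem's classical pairings \cite{Sk}, paired progressions run at equal speeds in opposite directions, so that their sums are constant. We pair a progression of step $-1$ with one of step $2$. The sums now advance by $1$ and fill an interval, while the differences advance by $3$. When $3$ divides $n$, the differences thus remain in one residue class modulo $3$, and the classes can be covered separately.

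We end this section with some notation. For integers $a\equiv b\md{d}$ we write $[a,b]_d=\{a,a+d,\dots,b\}$, which is empty if $a>b$, and we omit the subscript when $d=1$. A {\em band} in $\Z_n$ is a set of pairs
$$\band{x}{y}{\ell}=\{\{x-j,\,y+2j\}\mid 0\leq j<\ell\}.$$
Its {\em first entries} form the set $[x-\ell+1,x]$ and its {\em second entries} form the set $[y,y+2\ell-2]_2$. The pair with index $j$ has differences $\pm(y-x+3j)$ and sum $x+y+j$. Entries and differences are always represented in $[0,n-1]$, and sums in $[1,n]$.

It is convenient to let the unpaired element be arbitrary. The following observation is used in every case of Theorem \ref{main1}.

\begin{remark}\label{crit}
Let $n\equiv 3\md{6}$, $\epsilon\in\{1,2\}$ and $z\in\Z_n$. Suppose that a set $S$ of pairs has these properties.
\begin{itemize}
\item[{\bf P1.}] The pairs of $S$ partition $\Z_n\setminus\{z\}$.
\item[{\bf P2.}] One of the two differences of each pair can be chosen so that the chosen differences are the elements of $[3,(n-3)/2]_3\cup[\epsilon,n-3+\epsilon]_3$, each occurring once.
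\item[{\bf P3.}] The sums of the pairs are distinct, and none equals $2z$.
\end{itemize}
Then subtracting $z$ from every entry gives a strong starter in $\Z_n$. Indeed, negation interchanges the residue classes $1$ and $2$ modulo $3$, and maps $[3,(n-3)/2]_3$ onto $[(n+3)/2,n-3]_3$. So the set in P2 contains exactly one of $d$ and $-d$ for each $d\neq 0$. The subtraction preserves all differences and reduces every sum by $2z$.
\end{remark}

\section{Strong starters in $\Z_n$ when $n\equiv 9,21\md{24}$}

Every $n\equiv 3\md{6}$ with $n\geq 33$ has the form $24e+r$, where $e\geq 1$ and $r\in\{9,15,21,27\}$. Throughout this section and the next, $e\geq1$.

The four constructions share one layout. A band $C$ supplies the differences divisible by $3$, and bands $A$, $D$, $B$ and $E$, in that order, supply the others. The second entries of $C$ interlace with those of $D$ and $E$, and the second entries of $A$ interlace with those of $B$. In the tables, the chosen differences of a band $\band{x}{y}{\ell}$ are $y-x+3j$ modulo $n$ unless we say otherwise.

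\subsection{$n=24e+9$}

Put $\epsilon=1$ and $z=0$, and let $S$ be the union of the following five bands.
\begin{center}\scriptsize
\renewcommand{\arraystretch}{1.3}\setlength{\tabcolsep}{3pt}
\begin{tabular}{|c|l|l|l|l|l|}\hline
 & Definition & First entries & Second entries & Differences & Sums\\ \hline
$A$ & $\band{11e+3}{11e+4}{2e+1}$ & $[9e+3,11e+3]$ & $[11e+4,15e+4]_2$ & $[1,6e+1]_3$ & $[22e+7,24e+7]$\\
$B$ & $\band{20e+7}{11e+5}{2e+1}$ & $[18e+7,20e+7]$ & $[11e+5,15e+5]_2$ & $[15e+7,21e+7]_3$ & $[7e+3,9e+3]$\\
$C$ & $\band{24e+8}{2}{4e+1}$ & $[20e+8,24e+8]$ & $[2,8e+2]_2$ & $[3,12e+3]_3$ & $[1,4e+1]$\\
$D$ & $\band{18e+6}{1}{3e+1}$ & $[15e+6,18e+6]$ & $[1,6e+1]_2$ & $[6e+4,15e+4]_3$ & $[18e+7,21e+7]$\\
$E$ & $\band{9e+2}{6e+3}{e}$ & $[8e+3,9e+2]$ & $[6e+3,8e+1]_2$ & $[21e+10,24e+7]_3$ & $[15e+5,16e+4]$\\ \hline
\end{tabular}
\end{center}

\begin{example}
A strong starter in $\Z_{33}$ ($e=1$). Each column is one pair.
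\begin{center}\footnotesize
\begin{tabular}{|l|ccc|cccc|ccc|c|ccccc|}\hline
 & \multicolumn{3}{c|}{$A$} & \multicolumn{4}{c|}{$D$} & \multicolumn{3}{c|}{$B$} & $E$ & \multicolumn{5}{c|}{$C$}\\ \hline
First entry &14&13&12&24&23&22&21&27&26&25&11&32&31&30&29&28\\
Second entry&15&17&19&1&3&5&7&16&18&20&9&2&4&6&8&10\\ \hline
Difference &1&4&7&10&13&16&19&22&25&28&31&3&6&9&12&15\\
Sum &29&30&31&25&26&27&28&10&11&12&20&1&2&3&4&5\\ \hline
\end{tabular}
\end{center}
\end{example}

\subsubsection{Support and differences}

The interval $[1,n-1]$ is covered exactly once, as follows:
\begin{itemize}
\item $[1,8e+2]$ by the second entries of $C$ (even) and of $D$ and $E$ (odd);
\item $[8e+3,11e+3]$ by the first entries of $E$ and $A$;
\item $[11e+4,15e+5]$ by the second entries of $A$ and $B$;
\item $[15e+6,24e+8]$ by the first entries of $D$, $B$ and $C$.
\end{itemize}
This is P1. The differences of $C$ form $[3,(n-3)/2]_3$. Those of $A,D,B,E$, taken in this order, run through $[1,n-2]_3$. This is P2.

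\subsubsection{Distinct sums}

Here $2z$ is represented by $n$. The intervals of sums occur in the order $C,B,E,D,A$ and lie below $n$, since
\begin{gather*}
4e+1<7e+3,\qquad 9e+3<15e+5,\qquad 16e+4<18e+7,\\
21e+7<22e+7,\qquad 24e+7<n.
\end{gather*}
Hence P3 holds. The fourth inequality fails for $e=0$, in agreement with the exception $\Z_9$.

\subsection{$n=24e+21$}

Put $\epsilon=2$ and $z=18e+15$. Let $S$ consist of the following five bands and one further pair.
\begin{center}\scriptsize
\renewcommand{\arraystretch}{1.3}\setlength{\tabcolsep}{2pt}
\begin{tabular}{|c|l|l|l|l|l|}\hline
 & Definition & First entries & Second entries & Differences & Sums\\ \hline
$A$ & $\band{11e+9}{11e+11}{2e+1}$ & $[9e+9,11e+9]$ & $[11e+11,15e+11]_2$ & $[2,6e+2]_3$ & $[22e+20,24e+20]$\\
$B$ & $\band{20e+17}{11e+10}{2e+2}$ & $[18e+16,20e+17]$ & $[11e+10,15e+12]_2$ & $[15e+14,21e+17]_3$ & $[7e+6,9e+7]$\\
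$C$ & $\band{24e+20}{2}{4e+3}$ & $[20e+18,24e+20]$ & $[2,8e+6]_2$ & $[3,12e+9]_3$ & $[1,4e+3]$\\
$D$ & $\band{18e+14}{1}{3e+2}$ & $[15e+13,18e+14]$ & $[1,6e+3]_2$ & $[6e+8,15e+11]_3$ & $[18e+15,21e+16]$\\
$E$ & $\band{9e+8}{6e+7}{e+1}$ & $[8e+8,9e+8]$ & $[6e+7,8e+7]_2$ & $[21e+20,24e+20]_3$ & $[15e+15,16e+15]$\\ \hline
$Q$ & single pair & $0$ & $6e+5$ & $6e+5$ & $6e+5$\\ \hline
\end{tabular}
\end{center}

\subsubsection{Support and differences}

The element $0$ lies in $Q$, and $[1,n-1]\setminus\{z\}$ is covered exactly once, as follows:
\begin{itemize}
\item $[1,8e+7]$ by the second entries of $C$ (even) and of $D$, $Q$ and $E$ (odd);
\item $[8e+8,11e+9]$ by the first entries of $E$ and $A$;
\item $[11e+10,15e+12]$ by the second entries of $A$ and $B$;
\item $[15e+13,24e+20]\setminus\{z\}$ by the first entries of $D$, $B$ and $C$.
\end{itemize}
The differences of $C$ form $[3,(n-3)/2]_3$, and those of $A,Q,D,B,E$ run through $[2,n-1]_3$. So P1 and P2 hold.

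\subsubsection{Distinct sums}

We have $2z\equiv 12e+9\md{n}$. The sums and $2z$ occur in the order $C,Q,B,2z,E,D,A$, since
\begin{gather*}
4e+3<6e+5<7e+6,\qquad 9e+7<12e+9<15e+15,\\
16e+15<18e+15,\qquad 21e+16<22e+20.
\end{gather*}
They all lie in $[1,n]$, so P3 holds.

\section{Strong starters in $\Z_n$ when $n\equiv 3,15\md{24}$}

In the two remaining classes we break $D$ into bands $D$ and $D'$, and merge a few single pairs with the bands. The second entries of $D'$ are shifted by $2$, which moves its differences into the other non-zero class modulo $3$. For $D'=\band{x}{y}{\ell}$ we therefore choose the differences $x-y-3j$. The differences of $D'$ are almost symmetric about $n/2$, so this change of sign hardly alters their range.

\subsection{$n=24e+15$}

Put $\epsilon=2$ and $z=8e+6$, and define $S$ by the following table.
\begin{center}\scriptsize
\renewcommand{\arraystretch}{1.3}\setlength{\tabcolsep}{2pt}
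\begin{tabular}{|c|l|l|l|l|l|}\hline
 & Definition & First entries & Second entries & Differences & Sums\\ \hline
$A$ & $\band{11e+7}{11e+9}{2e}$ & $[9e+8,11e+7]$ & $[11e+9,15e+7]_2$ & $[2,6e-1]_3$ & $[22e+16,24e+15]$\\
$B$ & $\band{20e+12}{11e+8}{2e+1}$ & $[18e+12,20e+12]$ & $[11e+8,15e+8]_2$ & $[15e+11,21e+11]_3$ & $[7e+5,9e+5]$\\
$C$ & $\band{24e+14}{2}{4e+2}$ & $[20e+13,24e+14]$ & $[2,8e+4]_2$ & $[3,12e+6]_3$ & $[1,4e+2]$\\
$D$ & $\band{18e+11}{1}{e+1}$ & $[17e+11,18e+11]$ & $[1,2e+1]_2$ & $[6e+5,9e+5]_3$ & $[18e+12,19e+12]$\\
$D'$ & $\band{17e+10}{2e+5}{2e}$ & $[15e+11,17e+10]$ & $[2e+5,6e+3]_2$ & $[9e+8,15e+5]_3$ & $[19e+15,21e+14]$\\
$E$ & $\band{9e+6}{6e+5}{e}$ & $[8e+7,9e+6]$ & $[6e+5,8e+3]_2$ & $[21e+14,24e+11]_3$ & $[15e+11,16e+10]$\\ \hline
$Q_1$ & single pair & $9e+7$ & $0$ & $15e+8$ & $9e+7$\\
$Q_2$ & single pair & $2e+3$ & $8e+5$ & $6e+2$ & $10e+8$\\
$Q_3$ & single pair & $15e+10$ & $15e+9$ & $24e+14$ & $6e+4$\\ \hline
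\end{tabular}
\end{center}

\begin{example}
The set $S$ in $\Z_{39}$ ($e=1$). The unpaired element is $z=14$, and $2z=28$ is not a sum.
\begin{center}\scriptsize
\setlength{\tabcolsep}{4pt}
\begin{tabular}{|l|cc|c|cc|cc|c|ccc|c|c|cccccc|}\hline
 & \multicolumn{2}{c|}{$A$} & $Q_2$ & \multicolumn{2}{c|}{$D$} & \multicolumn{2}{c|}{$D'$} & $Q_1$ & \multicolumn{3}{c|}{$B$} & $E$ & $Q_3$ & \multicolumn{6}{c|}{$C$}\\ \hline
First entry &18&17&5&29&28&26&27&16&32&31&30&15&25&38&37&36&35&34&33\\
Second entry&20&22&13&1&3&9&7&0&19&21&23&11&24&2&4&6&8&10&12\\ \hline
Difference &2&5&8&11&14&17&20&23&26&29&32&35&38&3&6&9&12&15&18\\
Sum &38&39&18&30&31&35&34&16&12&13&14&26&10&1&2&3&4&5&6\\ \hline
\end{tabular}
\end{center}
\end{example}

\subsubsection{Support and differences}

The element $0$ lies in $Q_1$, and $[1,n-1]\setminus\{z\}$ is covered exactly once, as follows:
\begin{itemize}
\item $[2,8e+4]_2$ by the second entries of $C$;
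\item $[1,8e+5]_2$ by the second entries of $D$, $D'$ and $E$, together with $2e+3$ and $8e+5$ from $Q_2$;
\item $[8e+7,11e+7]$ by the first entries of $E$, $Q_1$ and $A$;
\item $[11e+8,15e+8]$ by the second entries of $A$ and $B$;
\item $[15e+9,24e+14]$ by $Q_3$ and the first entries of $D'$, $D$, $B$ and $C$.
\end{itemize}
The differences of $C$ form $[3,(n-3)/2]_3$, and those of $A,Q_2,D,D',Q_1,B,E,Q_3$ run through $[2,n-1]_3$. So P1 and P2 hold.

\subsubsection{Distinct sums}

We have $2z=16e+12$. The sums and $2z$ occur in the order $C,Q_3,B,Q_1,Q_2,E,2z,D,D',A$, since
\begin{gather*}
4e+2<6e+4<7e+5,\qquad 9e+5<9e+7<10e+8<15e+11,\\
16e+10<16e+12<18e+12,\qquad 19e+12<19e+15,\qquad 21e+14<22e+16.
\end{gather*}
They all lie in $[1,n]$, so P3 holds.

\subsection{$n=24e+27$}

Put $\epsilon=2$ and $z=18e+20$, and define $S$ by the following table. This time $C$ is also broken in two. When $e=1$, the band $C'$ and all four sets in its row are empty.
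\begin{center}\scriptsize
\renewcommand{\arraystretch}{1.3}\setlength{\tabcolsep}{2pt}
\begin{tabular}{|c|l|l|l|l|l|}\hline
 & Definition & First entries & Second entries & Differences & Sums\\ \hline
$A$ & $\band{11e+12}{11e+14}{2e+1}$ & $[9e+12,11e+12]$ & $[11e+14,15e+14]_2$ & $[2,6e+2]_3$ & $[22e+26,24e+26]$\\
$B$ & $\band{20e+23}{11e+13}{2e+3}$ & $[18e+21,20e+23]$ & $[11e+13,15e+17]_2$ & $[15e+17,21e+23]_3$ & $[7e+9,9e+11]$\\
$C$ & $\band{24e+26}{2}{3e+3}$ & $[21e+24,24e+26]$ & $[2,6e+6]_2$ & $[3,9e+9]_3$ & $[1,3e+3]$\\
$C'$ & $\band{21e+22}{6e+10}{e-1}$ & $[20e+24,21e+22]$ & $[6e+10,8e+6]_2$ & $[9e+15,12e+9]_3$ & $[3e+5,4e+3]$\\
$D$ & $\band{18e+19}{3}{e}$ & $[17e+20,18e+19]$ & $[3,2e+1]_2$ & $[6e+11,9e+8]_3$ & $[18e+22,19e+21]$\\
$D'$ & $\band{17e+19}{2e+5}{2e+2}$ & $[15e+18,17e+19]$ & $[2e+5,6e+7]_2$ & $[9e+11,15e+14]_3$ & $[19e+24,21e+25]$\\
$E$ & $\band{9e+10}{6e+9}{e+1}$ & $[8e+10,9e+10]$ & $[6e+9,8e+9]_2$ & $[21e+26,24e+26]_3$ & $[15e+19,16e+19]$\\ \hline
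$Q_1$ & single pair & $0$ & $6e+8$ & $6e+8$ & $6e+8$\\
$Q_2$ & single pair & $15e+16$ & $1$ & $9e+12$ & $15e+17$\\
$Q_3$ & single pair & $2e+3$ & $8e+8$ & $6e+5$ & $10e+11$\\
$Q_4$ & single pair & $9e+11$ & $21e+23$ & $12e+12$ & $6e+7$\\ \hline
\end{tabular}
\end{center}

\subsubsection{Support and differences}

The set $\Z_n\setminus\{z\}$ is covered exactly once, as follows:
\begin{itemize}
\item $[0,8e+8]_2$ by the second entries of $C$ and $C'$, together with $0$ and $6e+8$ from $Q_1$ and $8e+8$ from $Q_3$;
\item $[1,8e+9]_2$ by the second entries of $D$, $D'$ and $E$, together with $1$ from $Q_2$ and $2e+3$ from $Q_3$;
\item $[8e+10,11e+12]$ by the first entries of $E$ and $A$, together with $9e+11$ from $Q_4$;
\item $[11e+13,15e+17]$ by the second entries of $A$ and $B$, together with $15e+16$ from $Q_2$;
\item $[15e+18,24e+26]\setminus\{z\}$ by the first entries of $D'$, $D$, $B$, $C'$ and $C$, together with $21e+23$ from $Q_4$.
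\end{itemize}
The differences of $C,Q_2,C',Q_4$ run through $[3,(n-3)/2]_3$, and those of $A,Q_3,Q_1,D,D',B,E$ run through $[2,n-1]_3$. So P1 and P2 hold.

\subsubsection{Distinct sums}

We have $2z\equiv 12e+13\md{n}$. The sums of $C$ and $C'$ are distinct and at most $4e+3$. The other sums and $2z$ follow in the order $Q_4,Q_1,B,Q_3,2z,Q_2,E,D,D',A$, since
\begin{gather*}
4e+3<6e+7<6e+8<7e+9,\\
9e+11<10e+11<12e+13<15e+17<15e+19,\\
16e+19<18e+22,\qquad 19e+21<19e+24,\qquad 21e+25<22e+26.
\end{gather*}
They all lie in $[1,n]$, so P3 holds.

By Remark \ref{crit}, we have a strong starter in $\Z_n$ for each $n\equiv3\md{6}$ with $n\geq 33$. Together with the Appendix, this proves Theorem \ref{main1}.

\section{Strong starters in $\Z_3\times\Z_{3p}$}

Throughout this section $p\geq 11$ is prime. We identify $\Z_3\times\Z_{3p}$ with the additive group of $\F_9\times\Z_p$, where $\F_9=\Z_3[i]$ and $i^2=-1$. A star denotes the set of non-zero elements. The starter is obtained by merging three sets of pairs: a strong starter in $\Z_p$, a regular part built from multipliers in the manner of \cite{MN}, and a fixed core of eight pairs.

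\subsection{Definition of the starter}

Let $X=\{\pm1,\pm i\}$ be the subgroup of index $2$ in $\F_9^*$, and let $Y=\{\pm1\pm i\}$ be its other coset. Both sets are closed under negation. Put $\lambda=1+i$ and $\mu=-1+i$. Then
\begin{equation}\label{chars}
\lambda,\mu\in Y,\qquad \lambda-1,\ \mu+1\in X,\qquad \lambda+1,\ \mu-1\in Y.
\end{equation}
Choose a set $H\subset\Z_p^*$ which contains exactly one of $t$ and $-t$ for each $t\in\Z_p^*$, and which satisfies
\begin{equation}\label{half}
\{1,\ 4/3,\ -1/3\}\subseteq H.
\end{equation}
This is possible because the three listed elements are non-zero and their pairwise sums $7/3$, $2/3$ and $1$ are non-zero in $\Z_p$. For $t\in\Z_p^*$ define
$$
R_t=\begin{cases}
\{\{(h,t),(\lambda h,2t)\}\mid h\in X\} & \mbox{if } t\in H,\\
\{\{(h,t),(\mu h,2t)\}\mid h\in X\} & \mbox{if } t\notin H.
\end{cases}
$$
By Theorem \ref{Horton}(a) there is a strong starter in the subgroup $\{0\}\times\Z_p$; call it $T$. Let $Q$ be the following set of eight pairs.
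\begin{center}\small
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{|ll|l|l|}\hline
\multicolumn{2}{|c|}{Pair} & Differences & Sum\\ \hline
$(-i,0)$ & $(1-i,0)$ & $\pm(1,0)$ & $(1+i,0)$\\
$(-1,0)$ & $(i,0)$ & $\pm(1+i,0)$ & $(-1+i,0)$\\
$(1,0)$ & $(-1-i,0)$ & $\pm(1-i,0)$ & $(-i,0)$\\
$(1+i,2)$ & $(1-i,2)$ & $\pm(i,0)$ & $(-1,4)$\\
$(1+i,0)$ & $(1,1)$ & $\pm(-i,1)$ & $(-1+i,1)$\\
$(-1+i,0)$ & $(i,1)$ & $\pm(1,1)$ & $(-1-i,1)$\\
$(-1,1)$ & $(-1+i,2)$ & $\pm(i,1)$ & $(1+i,3)$\\
$(-i,1)$ & $(-1-i,2)$ & $\pm(-1,1)$ & $(-1+i,3)$\\ \hline
\end{tabular}
\end{center}
We claim that
$$S=T\cup Q\cup\bigcup_{t\in\Z_p^*\setminus\{1\}}R_t$$
is a strong starter.

\subsection{Support and differences}

By (\ref{chars}), the pairs of $R_t$ partition $(X\times\{t\})\cup(Y\times\{2t\})$. So the sets $R_t$, for all $t\in\Z_p^*$, together partition $\F_9^*\times\Z_p^*$. The table shows that $Q$ covers the elements of $R_1$ and those of $\F_9^*\times\{0\}$, each once. As $T$ covers $\{0\}\times\Z_p^*$, the pairs of $S$ partition the non-zero elements of the group.

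Again by (\ref{chars}), the differences of $R_t$ form $X\times\{\pm t\}$ if $t\in H$, and $Y\times\{\pm t\}$ if $t\notin H$. So the sets $R_t$ together give each element of $\F_9^*\times\Z_p^*$ once. The first four pairs of $Q$ give $\F_9^*\times\{0\}$. The last four give $X\times\{\pm1\}$, which are the differences of the omitted set $R_1$. Finally, $T$ gives $\{0\}\times\Z_p^*$. Hence $S$ is a starter.

\subsection{Distinct sums}

The sums of $T$ are distinct and non-zero, and have first coordinate $0$. By (\ref{chars}), the four sums of $R_t$ form the set
\begin{equation}\label{sums}
Y\times\{3t\}\ \mbox{ if } t\in H,\qquad X\times\{3t\}\ \mbox{ if } t\notin H.
\end{equation}
These sets are pairwise disjoint, since $p\neq3$. The eight sums of $Q$ are visibly distinct. All sums outside $T$ have non-zero first coordinate, so it remains to compare $Q$ with the sets $R_t$ for $t\neq1$. We do this according to the second coordinate of the sum in $Q$.
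\begin{itemize}
\item[(i)] No set $R_t$ has a sum with second coordinate $0$.
\item[(ii)] The second coordinate $3$ arises only from $R_1$, which is omitted.
\item[(iii)] The second coordinate $4$ arises only from $R_{4/3}$. By (\ref{half}) and (\ref{sums}), its sums lie in $Y\times\{4\}$, whereas $-1\in X$.
\item[(iv)] The second coordinate $1$ arises only from $R_{1/3}$. By (\ref{half}), $1/3\notin H$, so its sums lie in $X\times\{1\}$, whereas $-1\pm i\in Y$.
\end{itemize}
Thus the sums of $S$ are distinct and non-zero. This proves Theorem \ref{main2}, and with it Theorem \ref{main3}.

\subsection{Orthogonal $1$-factorizations}

Finally we deduce Corollary \ref{cor}. For a starter $S$ in $G$ and $g\in G$, let $F_g(S)$ consist of the edge $\{\infty,g\}$ and the pairs of $S+g$. The sets $F_g(S)$ form a $1$-factorization of the complete graph on $G\cup\{\infty\}$, and $G$ permutes them regularly.

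By Theorem \ref{main3} we may take $S$ to be strong. Consider the three starters $S$, $S_0=\{\{x,-x\}\mid x\neq0\}$ and $-S$. If $\{x,y\}\in S$ has sum $\sigma$, then the pairs of $S_0$ and $-S$ with the same differences are $\{x,y\}-\sigma/2$ and $\{x,y\}-\sigma$. So $F_g(S)$ and $F_h(S_0)$ share the edge $\{x,y\}+g$ exactly when $h-g=\sigma/2$, and they share an edge at $\infty$ exactly when $h=g$. The sums $\sigma$ are distinct and non-zero, so there is at most one shared edge. The same argument applies to $S_0$ and $-S$, and, with $\sigma$ in place of $\sigma/2$, to $S$ and $-S$. This proves Corollary \ref{cor}.

\section{Conclusion and Future Work}

We have constructed strong starters in all five families left open in \cite{Ho}, which completes the existence problem for abelian groups of odd order. The construction for cyclic groups is self-contained, and the one for $\Z_3\times\Z_{3p}$ needs only a strong starter in $\Z_p$. The passage from these families to arbitrary groups, including the small non-cyclic ones, is Horton's.

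A related question, which we have not addressed, is Shalaby's conjecture on strong Skolem starters (see \cite{OKS}). There the differences $1,\dots,(n-1)/2$ must be realized in the integers, without reduction modulo $n$. Our band $D$ does not meet this requirement, but another arrangement of bands might. It would also be interesting to know how many pairwise orthogonal starters can be obtained from bands with other steps.

\bigskip
\noindent{\Large\bf Appendix}
\medskip

Below are strong starters in $\Z_{15}$, $\Z_{21}$ and $\Z_{27}$, included only for completeness; no novelty is claimed for them. In each table the pair in column $d$ has differences $\pm d$.

\begin{center}\footnotesize
\begin{tabular}{|l|ccccccc|}\hline
$\Z_{15}$ &1&2&3&4&5&6&7\\ \hline
Pair &3&12&7&2&8&5&1\\
 &4&14&10&6&13&11&9\\ \hline
Sum &7&11&2&8&6&1&10\\ \hline
\end{tabular}

\bigskip

\begin{tabular}{|l|cccccccccc|}\hline
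$\Z_{21}$ &1&2&3&4&5&6&7&8&9&10\\ \hline
Pair &7&2&10&15&1&3&11&12&5&6\\
 &8&4&13&19&17&9&18&20&14&16\\ \hline
Sum &15&6&2&13&18&12&8&11&19&1\\ \hline
\end{tabular}

\bigskip

\begin{tabular}{|l|ccccccccccccc|}\hline
$\Z_{27}$ &1&2&3&4&5&6&7&8&9&10&11&12&13\\ \hline
Pair &6&9&23&14&2&1&12&17&4&10&5&3&8\\
 &7&11&26&18&24&22&19&25&13&20&16&15&21\\ \hline
Sum &13&20&22&5&26&23&4&15&17&3&21&18&2\\ \hline
\end{tabular}
\end{center}

\end{document}
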